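\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ML}{\mathcal{ML}}

\begin{document}
\title{Counting the handle additions that create\\ essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a hyperbolic 3-manifold with connected totally geodesic boundary of genus $h$. The boundary carries about $L^{6h-6}$ slopes of length at most $L$. We show that for every large $g$, the number of these slopes along which a 2-handle creates an essential closed surface of genus at most $g$ is $L^{6h-7+o(1)}$. Up to the error term, this answers a question of Qiu and Wang. If $M$ is small and has torsion-free homology, the same exponent holds for separating slopes and surfaces of genus exactly $g$, while the slopes that create a surface of unrestricted genus have a strictly larger exponent.
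\end{abstract}

{\bf \S 1. Introduction.} Manifolds are compact and orientable, and surfaces in 3-manifolds are properly embedded, unless we say otherwise. A connected closed surface in a 3-manifold is {\it essential} if it is a sphere bounding no ball, or if it has positive genus, is incompressible and is not parallel to a boundary component. A 3-manifold containing no such surface is {\it small}. A 3-manifold is {\it simple} if it is irreducible and $\partial$-irreducible and contains no essential annulus or torus. If it has boundary, then by Thurston [T] it becomes a finite volume hyperbolic manifold with totally geodesic boundary once its boundary tori are removed.

Throughout, $M$ is a connected simple 3-manifold and $S$ is a component of $\partial M$ of genus $h\ge 2$. A {\it slope}, or {\it curve}, is an isotopy class of essential simple closed curves on $S$. We write $M[r]$ for the result of attaching a 2-handle to $M$ along the slope $r$. We say that $r$ {\it creates} a surface $F$ if $F$ is an essential closed surface in $M[r]$ which cannot be isotoped into $M$. If $M$ has no essential closed surface of genus $g$, then every such surface in $M[r]$ is created by $r$. Qiu and Wang [QW1] asked the following.

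\vskip 0.3 true cm

{\bf Question 1.} {\it Given $M$ and $g$, how many slopes create a surface of genus $g$?}

\vskip 0.3 true cm

{\bf Remark on Question 1.} Qiu and Wang showed by an example that there can be infinitely many. So we count slopes by their length $\ell$ in a fixed hyperbolic metric on $S$. The choice of metric affects only constants. By Mirzakhani [Mi], the number of all slopes of length at most $L$ is asymptotic to a positive multiple of $L^{6h-6}$.

Our main result says that the exponent drops by exactly one.

\vskip 0.3 true cm

{\bf Theorem 1.} {\it (1) For every $\epsilon>0$ there is $\kappa>0$ such that, for all large $L$, at most $L^{6h-7+\epsilon}$ slopes of length at most $L$ create a surface of genus at most $\kappa\log L$.

(2) Suppose $H_1(S;\mathbb Q)\to H_1(M;\mathbb Q)$ is not injective. Then there are $g_0$ and $a>0$ such that, for all large $L$, at least $aL^{6h-7}$ slopes of length at most $L$ create a surface of genus at most $g_0$.

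So in case (2), if $g\ge g_0$ and $N_g(L)$ is the number of slopes of length at most $L$ creating a surface of genus at most $g$, then}
$$\lim_{L\to\infty}\frac{\log N_g(L)}{\log L}=6h-7 .$$

The surfaces found in Theorem 1 (2) are non-separating. The known finiteness results concern separating slopes, and for these we prove the following.

\vskip 0.3 true cm

{\bf Theorem 2.} {\it Suppose also that $M$ is small, that $\partial M=S$, and that $H_1(M;\mathbb Z)$ is torsion-free. Then there are $g_0$ and $\delta>0$ with the following properties.

(1) For each $g\ge g_0$ there is $a_g>0$ such that, for all large $L$, at least
$$a_g\,L^{6h-7}(\log L)^{g-g_0}$$
separating slopes of length at most $L$ create a separating surface of genus exactly $g$.

(2) For all large $L$, at least $L^{6h-7+\delta}$ separating slopes of length at most $L$ create a surface of some genus.}

\vskip 0.3 true cm

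{\bf Remarks on Theorems 1 and 2.}

(1) On a torus boundary component only finitely many slopes create a surface of any genus, by Hatcher [H]. For $h\ge2$, Scharlemann and Wu [SW] proved that $M[r]$ is simple for all but finitely many separating $r$. In particular only finitely many separating slopes create a sphere or a torus. Lackenby [L] proved an analogue for handlebody attachments.

In the other direction, Qiu and Wang constructed a small simple manifold with a one-parameter family of separating slopes for each even genus $g\ge 2$ [QW1], and later one with such a family for each $g\ge2$ [QW3]. Li [Li] showed that the slopes creating a surface of given genus form a bounded set in the curve graph. We know of no earlier determination of their growth.

(2) The hypothesis of Theorem 1 (2) holds whenever $\partial M$ is $S$, or is $S$ together with fewer than $h$ tori. This includes the manifold of [QW1].

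Manifolds as in Theorem 2 exist for every $h\ge2$. Take the exterior of a simple small knot in a handlebody of genus $h$ [QW2]. Infinitely many slopes on its torus boundary are primitive in its homology. Dehn filling along all but finitely many of them gives a simple small manifold, by [T] and [H].

(3) Theorem 2 (1) shows that the error term in Theorem 1 (1) cannot be dropped. Theorems 1 (1) and 2 (2) together show that surfaces of bounded genus account for a vanishing part of the phenomenon. Among the slopes of length at most $L$ that create some surface in such an $M$, almost all create only surfaces of genus greater than a fixed multiple of $\log L$.

(4) Two points are left open. We do not show that $L^\epsilon$ can be replaced by a power of $\log L$ when $g$ is fixed. We also do not determine the exponent when the genus is unrestricted. Theorem 2 only places it in $(6h-7,\,6h-6]$.

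\vskip 0.3 true cm

{\bf Remarks on the proofs and the organization of the paper.} In \S 2 we construct slopes $r_J$, indexed by finite sequences $J$ of positive integers, and surfaces $F_J$ bounded by them. In \S 3 we deduce both theorems from three propositions, which are proved in \S 4, \S 5 and \S 6.

In \S 4 we show that $F_J$ is incompressible. The passage from $F_J$ to a closed surface uses Jaco's handle addition lemma, as in [QW1]. In \S 5 we show that a slope creating a surface of genus $g$ lies within distance $O(g)$ of a fixed curve. The argument is modelled on those of Hartshorn [Ha] and Li [Li]. In \S 6 we count the curves in a ball of the curve graph by means of the Teichm\"uller flow. Eskin and Mirzakhani [EMi] found the same loss of one in the exponent for closed geodesics in the thin part of moduli space. Like theirs, our estimate rests on a system of averaging inequalities, which we take from Eskin--Masur [EMa] and Athreya [A].

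\vskip 0.5 true cm

{\bf \S 2. Construction of the slopes $r_J$ and the surfaces $F_J$.}

Put $p=6h-7$. The letter $C$ denotes positive constants that may change from line to line. They depend on $M$ and on choices made once and for all, but not on $g$, $L$, or the objects being counted. We write $i(\cdot,\cdot)$ for geometric intersection number and $\dist$ for distance in the curve graph of $S$. For a mapping class $\gamma$ put
$$\|\gamma\|=\sup_x \ell(\gamma x)/\ell(x),$$
where $x$ runs over all curves. Then $\|\gamma\|\ge1$ and $\|\gamma\gamma'\|\le\|\gamma\|\,\|\gamma'\|$.

Let $Y$ be the complement of an open annular neighborhood of a non-separating curve $c$. Every curve other than $c$ cuts $Y$, and so projects to the arc and curve graph of $Y$. Let $d_Y(x,y)$ be the diameter of the union of the projections of $x$ and $y$. By the bounded geodesic image theorem [MM, Theorem 3.1], there is a constant $B$ such that $d_Y(x,y)\le B$ whenever some geodesic from $x$ to $y$ in the curve graph avoids $c$.

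\vskip 0.3 true cm

{\bf Lemma 2.1.} {\it Every system $\sigma$ of disjoint, pairwise distinct curves equals $\gamma(\sigma_0)$, where $\sigma_0$ belongs to a fixed finite set of systems and $\|\gamma\|\le C\ell(\sigma)$.}

{\bf Proof.} Fix a graph $\mathcal T\subset S$ whose complementary regions are disks, and put it in general position with the geodesic representative of $\sigma$. The regions of $\sigma\cup\mathcal T$ are disks. Repeatedly delete an edge not in $\sigma$ which separates two different regions or has a free end. We obtain a graph $G\supset\sigma$ with no free ends and with one disk region for each component of $S-\sigma$. Its length is at most $C\ell(\sigma)$.

After vertices of valence two are forgotten, there are finitely many such pairs $(G,\sigma)$ up to orientation-preserving homeomorphism. Let $\gamma$ carry one of finitely many models $(G_0,\sigma_0)$ to $(G,\sigma)$. Any curve $x$ is homotopic to a path of at most $C\ell(x)$ edges in $G_0$. Hence $\ell(\gamma x)\le C\ell(x)\ell(\sigma)$. \qed

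\vskip 0.3 true cm

Now fix a non-separating curve $c$, with complement $Y$ as above. Fix a one-holed torus $\Omega\supset c$ and put $b=\partial\Omega$. Fix a mapping class $\rho$ supported in $\Omega$ with $i(c,\rho c)=2$. Finally fix a number $D>3B$, which will be enlarged in \S 4.

\vskip 0.3 true cm

{\bf Lemma 2.2.} {\it There are mapping classes $\phi_1,\phi_2,\dots$ fixing $c$ such that

(1) $\|\phi_j\|\le Cj^{1/p}$;

(2) $d_Y(b,\phi_jb)\ge D$;

(3) the curves $\phi_j\rho(c)$ are pairwise distinct.}

{\bf Proof.} The surface $Y$ has genus $h-1$ and two boundary components. So by [Mi], for large $R$ the orbit of $b$ under the stabilizer of $c$ contains at least $R^{6h-8}/C$ curves of length at most $R$. Choose $\phi_0$ fixing $c$ with $d_Y(b,\phi_0b)\ge2D$. For each curve $b'$ in the orbit, one of $b'$ and $\phi_0^{-1}b'$ is at $d_Y$-distance at least $D$ from $b$. So after changing $C$ we may assume that all the curves $b'$ counted satisfy $d_Y(b,b')\ge D$.

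Apply Lemma 2.1 to $c\cup b'$, and compose with one of finitely many fixed mapping classes. This gives $\phi$ with $\phi c=c$, $\phi b=b'$ and $\|\phi\|\le CR$. Let $t$ be the Dehn twist along $c$. For $0\le k\le R$ and any curve $x$,
$$\ell(t^k\phi x)\le \ell(\phi x)+k\,i(x,c)\,\ell(c)\le CR\,\ell(x).$$
The curves $t^k\phi\rho(c)$ and $c$ fill a one-holed torus bounded by $b'$. So $t^k\phi\rho(c)$ determines $b'$, and then it determines $k$.

Thus at least $R^{p}/C$ curves have the form $\phi\rho(c)$, where $\phi$ fixes $c$, satisfies (2), and has norm at most $R$. For each curve of this form choose such a $\phi$ of least norm, and list the chosen classes in order of increasing norm. \qed

\vskip 0.3 true cm

Let $J=(j_1,\dots,j_n)$ be a sequence of positive integers with $n\ge1$, and set $j_{n+1}=1$. Put $\gamma_0=1$ and $\gamma_i=\gamma_{i-1}\phi_{j_i}\rho$. For $0\le i\le n$ define
$$c_i=\gamma_i(c),\qquad Y_i=\gamma_i(Y),\qquad \Omega_i=\gamma_{i+1}(\Omega),\qquad b_i=\partial\Omega_i .$$
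The one-holed torus $\Omega_i$ contains $c_i$. If $i<n$ it also contains $c_{i+1}$, and $i(c_i,c_{i+1})=2$. By Lemma 2.2 (2),
$$d_Y(b,b_0)\ge D,\qquad d_{Y_i}(b_{i-1},b_i)\ge D\quad(1\le i\le n).\eqno(2.1)$$
Our slope is the separating curve $r_J=b_n$. By Lemma 2.2 (1) there is $K>1$, independent of $n$ and $J$, with
$$\ell(r_J)\le K^n(j_1j_2\cdots j_n)^{1/p}.\eqno(2.2)$$

{\bf Lemma 2.3.} {\it We have $\dist(c,r_J)=2n+1$, and $r_J$ determines $J$.}

{\bf Proof.} Write the path $c_0,b_0,c_1,b_1,\dots,c_n,b_n$ as $x_0,\dots,x_{2n+1}$. We show by induction on $v-u$ that $x_u,\dots,x_v$ is a geodesic, and that every geodesic from $x_u$ to $x_v$ contains each $c_i$ with $u<2i<v$.

If there is no such $i$, the subpath has at most one edge or is $c_i,b_i,c_{i+1}$, and it is a geodesic. Otherwise fix such an $i$. By induction $x_u,\dots,x_{2i}$ and $x_{2i},\dots,x_v$ are geodesics. So $x_u,\dots,x_{2i-1}$ and $x_{2i+1},\dots,x_v$ are geodesics avoiding $c_i$. By (2.1),
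$$d_{Y_i}(x_u,x_v)\ge D-2B>B .$$
Hence every geodesic from $x_u$ to $x_v$ passes through $c_i$, and both assertions follow.

In particular, $c_i$ is the vertex at distance $2i$ from $c$ on any geodesic from $c$ to $r_J$. By Lemma 2.2 (3), the curves $c_1,c_2,\dots$ determine $j_1,j_2,\dots$ in turn. \qed

\vskip 0.3 true cm

For the rest of this section let $M$ be as in Theorem 2. The kernel of $H_1(S;\mathbb Z)\to H_1(M;\mathbb Z)$ is non-zero, and it is a direct summand because $H_1(M;\mathbb Z)$ is torsion-free. So we may choose $c$ to be null-homologous in $M$. Let $F_0\subset M$ be a connected surface of least genus with $\partial F_0=c$, and call this genus $g_1$. Then $F_0$ is incompressible and non-separating, and $g_1\ge1$.

Attach a collar to form $M^+=M\cup S\times[0,2n+2]$, which we identify with $M$. Let $N(F_0)\cong F_0\times I$ be a regular neighborhood of $F_0$ in $M$. Let $A_i$ be a thin annular neighborhood of $c_i$, with $A_0=N(F_0)\cap S$. Define
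$$P=N(F_0)\ \cup\ \bigcup_{i=0}^n\Big(A_i\times[2i,2i+1]\ \cup\ \Omega_i\times[2i+1,2i+2]\Big),$$
and let $Q$ be the closure of $M^+-P$. Our surface is $F_J=P\cap Q$.

\vskip 0.3 true cm

{\bf Lemma 2.4.} {\it $F_J$ is a connected separating surface of genus $2g_1+n$, and $\partial F_J=r_J$.}

{\bf Proof.} The surface $F_J$ is a chain consisting of two copies of $F_0$, then a four-holed sphere from the boundary of $\Omega_i\times I$ for each $i<n$, and finally a pair of pants from the boundary of $\Omega_n\times I$. Consecutive members are joined along two curves. So $F_J$ is connected, its boundary is $b_n$, and $\chi(F_J)=2(1-2g_1)-2n-1$. \qed

\vskip 0.5 true cm

{\bf \S 3. Proof of Theorems 1 and 2 by assuming three propositions.}

\vskip 0.3 true cm

{\bf Proposition 3.1.} {\it Let $M$ be as in Theorem 2, and let $D$ be large. For every $J$, the closed surface $\hat F_J\subset M[r_J]$ obtained by capping $F_J$ with a disk is incompressible.}

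\vskip 0.3 true cm

{\bf Proposition 3.2.} {\it If $r$ creates a surface of genus $g$, then $\dist(c,r)\le C(g+1)$.}

\vskip 0.3 true cm

{\bf Proposition 3.3.} {\it For every $\epsilon>0$ there is $\kappa>0$ such that, for all large $L$, at most $L^{p+\epsilon}$ curves $r$ satisfy $\ell(r)\le L$ and $\dist(c,r)\le\kappa\log L$.}

\vskip 0.3 true cm

{\bf Proof of Theorem 1.} Part (1) follows from Propositions 3.2 and 3.3.

For (2), choose the non-separating curve $c$ so that $k[c]=0$ in $H_1(M;\mathbb Z)$ for some $k\ge1$. Then $k$ coherently oriented copies of $c$ bound an oriented surface $G_0\subset M$. Choose a curve $c'$ homologous to $c$ such that $c$ and $c'$ fill $S$. For example, take the image of $c$ under a high power of a pseudo-Anosov element of the Torelli group. There is an oriented surface $G_1\subset S\times I$ joining $k$ copies of $c\times0$ to $k$ copies of $c'\times1$.

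Let $r=\phi_j(c')$. The surface $G_0\cup(\phi_j\times{\rm id})(G_1)$ has boundary $k$ coherently oriented copies of $r$. Cap it with $k$ disks in $M[r]$. The genera of the components of the resulting closed surface are bounded by a number $g_0$ independent of $j$.

Since $r$ is non-separating, the cocore of the 2-handle and an arc in $\partial M[r]$ form a loop that misses the interior of $M$. Our closed surface has algebraic intersection number $\pm k$ with this loop. Compress the surface as far as possible. Some component still has non-zero intersection number with the loop, and it has genus at most $g_0$. This component is non-separating, hence essential, and it cannot be isotoped into $M$.

Only finitely many mapping classes fix both $c$ and $c'$. So the map $j\mapsto\phi_j(c')$ has fibers of bounded size. By Lemma 2.2 (1), at least $L^p/C$ of these slopes have length at most $L$. \qed

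\vskip 0.3 true cm

{\bf Proof of Theorem 2.} Let $n\ge h$. The surface $\hat F_J$ has genus $2g_1+n$, which exceeds the genus of every component of $\partial M[r_J]$. By Proposition 3.1 it is essential. Since $M$ is small, $r_J$ creates it.

For $x\ge1$, the number of sequences with $j_1\cdots j_n\le x$ is at least
$$\sum_{j_1,\dots,j_{n-1}\le x^{1/n}}\Big\lfloor\frac{x}{j_1\cdots j_{n-1}}\Big\rfloor\ \ge\ \frac x2\Big(\frac{\log x}{n}\Big)^{n-1}.\eqno(3.1)$$
Take $x=(L/K^n)^p$. By (2.2) and Lemma 2.3, these sequences give distinct slopes of length at most $L$. With $n=g-2g_1$ fixed, this proves (1) for $g_0=2g_1+h$.

For (2), choose $\eta>0$ so small that $\eta\log K\le1/2$ and $p/(2\eta)\ge eK^p$. Take $n=\lfloor\eta\log L\rfloor$. Then $\log x\ge\frac p2\log L$, so $(\log x)/n\ge eK^p$. The right side of (3.1) is therefore at least
$$\tfrac12L^pK^{-pn}(eK^p)^{n-1}=\tfrac12K^{-p}e^{n-1}L^p .$$
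This exceeds $L^{p+\eta/2}$ for large $L$. \qed

\vskip 0.5 true cm

{\bf \S 4. The surface $\hat F_J$ is incompressible.}

We cut $P$ and $Q$ into handlebodies and study the essential disks in each piece. Recall that an essential arc of $Y$ which meets a curve at most twice lies at bounded distance from it in the arc and curve graph.

The first lemma is a case of an observation of Masur and Schleimer about $I$-bundles [MS, \S 12]. We include a proof.

\vskip 0.3 true cm

{\bf Lemma 4.1.} {\it Let $D$ be large, and let $x,y$ be non-peripheral curves in $Y$ with $d_Y(x,y)\ge D$. Then every essential disk in $Y\times I$ meets $(x\times0)\cup(y\times1)$ in more than two points.}

{\bf Proof.} Suppose $\Delta$ is an essential disk meeting these curves in at most two points. Put $\partial\Delta$ in minimal position with them and with $\partial Y\times\partial I$. Both faces of $Y\times I$ are incompressible. So $\partial\Delta$ consists of $k\ge1$ essential arcs in the bottom face, $k$ essential arcs in the top face, and $2k$ vertical sides in $\partial Y\times I$.

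Make the height function generic on $\Delta$. At a regular level, $\Delta\cap(Y\times t)$ contains $k$ disjoint arcs, which pair off the vertical sides. One of these arcs joins two consecutive vertical sides. It is therefore homotopic in $\Delta$ to a bottom arc or to a top arc of $\partial\Delta$. The first case occurs for $t$ near $0$ and the second for $t$ near $1$. So both cases occur at a single regular level, or at two regular levels separated by one critical value.

The arcs at two such levels have disjoint projections to $Y$ after an isotopy. Hence some bottom arc and some top arc of $\partial\Delta$ are disjoint in $Y$, up to isotopy. The first meets $x$ at most twice and the second meets $y$ at most twice. This bounds $d_Y(x,y)$, which is impossible for large $D$. \qed

\vskip 0.3 true cm

Let $Z$ be the closure of $M-N(F_0)$. Its boundary is the union of $Y$ and two copies of $F_0$. We use the following consequence of [MS, Theorem 12.1].

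\vskip 0.3 true cm

{\bf Masur--Schleimer Theorem.} {\it Let $Z$ be a handlebody and $Y\subset\partial Z$ a connected essential subsurface, not an annulus or a pair of pants. Suppose $Y$ is incompressible in $Z$ and is cut by the boundary of every essential disk. Suppose the projections of these boundaries to $Y$ form a set of infinite diameter. Then $Z$ contains an $I$-bundle whose horizontal boundary lies in $\partial Z$ and has $Y$ as a component.}

\vskip 0.3 true cm

{\bf Lemma 4.2.} {\it $Z$ is a handlebody. If $D$ is large, every essential disk in $Z$ meets $b_0$ in more than two points.}

{\bf Proof.} A closed incompressible surface in $Z$ is incompressible in $M$, so it is parallel to $S$. Then $F_0$ would lie in a collar of $S$, and $c$ would be null-homologous in $S$. So there is no such surface. Since $Z$ is irreducible with connected boundary, it is a handlebody.

The surface $Y$ is incompressible in $Z$. Every essential disk cuts $Y$, because $F_0$ is incompressible. We claim that no $I$-bundle as in the theorem exists.

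If the bundle is twisted, it contains a vertical M\"obius band whose boundary is essential in $S$. The frontier of a neighborhood of this band is an essential annulus in $M$, a contradiction.

If the bundle is a product, its other face $Y'$ lies in a copy of $F_0$. Remove $Y'$ from that copy and attach the two vertical annuli of the bundle. We get an embedded oriented surface with three boundary curves parallel to $c$, two of which are oppositely oriented. Two adjacent ones are then oppositely oriented, and we join them by an annulus. The result has a single boundary curve, parallel to $c$. It has no sphere components, and its Euler characteristic is $\chi(F_0)-\chi(Y)>\chi(F_0)$. Its component with boundary contradicts the minimality of $g_1$.

This proves the claim. So the essential disks of $Z$ project to a bounded set in the arc and curve graph of $Y$. A disk meeting $b_0$ at most twice would therefore bound $d_Y(b,b_0)$. For large $D$ this contradicts (2.1). \qed

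\vskip 0.3 true cm

{\bf Lemma 4.3.} {\it For $i<n$, every essential disk in $\Omega_i\times I$ meets $(c_i\times0)\cup(c_{i+1}\times1)$ in at least two points.}

{\bf Proof.} The classes of $c_i$ and $c_{i+1}$ are primitive in $H_1(\Omega_i)\cong\mathbb Z^2$ and span a subgroup of index two. Suppose an essential disk meets the two curves in at most one point.

If the disk is non-separating, it defines a surjection $H_1(\Omega_i)\to\mathbb Z$ which vanishes on one of the curves. This surjection takes the value $\pm2$ on the other curve, a contradiction.

If the disk is separating, it misses both curves and cuts $\Omega_i\times I$ into two solid tori. The two classes are then either dependent or a basis, again a contradiction. \qed

\vskip 0.3 true cm

{\bf Lemma 4.4.} {\it $F_J$ is incompressible in $P$ and in $Q$.}

{\bf Proof.} Let $\Theta_i$ be the closure of $S-\Omega_i$. Cut $Q$ along the surfaces $\Theta_i\times\{2i+\frac32\}$ for $0\le i<n$. The pieces are a copy of $Z$ and copies of $Y_i\times I$ for $1\le i\le n$. Cut $P$ along the annuli $A_i\times\{2i+\frac12\}$ for $0\le i\le n$. The pieces are a copy of $F_0\times I$ and copies of $\Omega_i\times I$ for $0\le i\le n$. All the cutting surfaces are incompressible.

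We first check the following statement.

\vskip 0.2 true cm

(*) {\it Let $\Delta$ be a disk in one of the pieces, with boundary disjoint from $\partial M^+$. If $\partial\Delta$ meets the boundary curves of the cutting surfaces in at most two points, then it bounds a disk in the boundary of the piece.}

\vskip 0.2 true cm

For the pieces of $Q$ this follows from Lemmas 4.1 and 4.2 and (2.1). In a piece of $P$, we may assume that $\partial\Delta$ crosses the cores of the annuli at most once. For $\Omega_i\times I$ with $i<n$, apply Lemma 4.3. In $F_0\times I$ the annulus separates the boundary, so $\partial\Delta$ can be pushed into a face, which is incompressible. In $\Omega_n\times I$ the curve $\partial\Delta$ misses the top face, so it can be pushed into the bottom face, which is incompressible. This proves (*).

Now suppose $F_J$ has a compressing disk in $P$ or in $Q$. Choose one that meets the cutting surfaces in as few components as possible. The usual surgeries show that each component is an arc which is essential in its cutting surface.

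If there are no arcs, then by (*) the boundary of the disk bounds a disk in the boundary of a piece. That disk contains no boundary curve of a cutting surface, nor $\partial F_J$, since these curves are essential. So it lies in $F_J$, a contradiction.

If there are arcs, apply (*) to an outermost subdisk. Its boundary bounds a disk in the boundary of a piece, and the boundary curves of the cutting surfaces meet this disk in a single arc. Hence the outermost arc is inessential in its cutting surface, a contradiction. \qed

\vskip 0.3 true cm

{\bf Jaco's Lemma [J].} {\it Let $N$ be an irreducible 3-manifold with compressible boundary, and let $r\subset\partial N$ be a simple closed curve with $\partial N-r$ incompressible. Then $N[r]$ is a ball or has incompressible boundary.}

\vskip 0.3 true cm

{\bf Proof of Proposition 3.1.} The manifolds $P$ and $Q$ are irreducible, being handlebodies glued along incompressible surfaces. We have $\partial P=F_J\cup\Omega_n$ and $\partial Q=F_J\cup\Theta_n$. By Lemma 4.4 and the incompressibility of $S$, both $\partial P-r_J$ and $\partial Q-r_J$ are incompressible.

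Both boundaries are compressible. For $P$, take an essential arc in $\Omega_n$ disjoint from $c_n$. The vertical disk over it in the last piece $\Omega_n\times I$ has non-separating boundary in $\partial P$. For $Q$, take an arc in $\Omega_{n-1}\cap Y_n$ joining the two components of $\partial Y_n$. The vertical disk over it in the last piece $Y_n\times I$ has non-separating boundary in $\partial Q$.

By Jaco's Lemma, $\hat F_J$ is incompressible in $P[r_J]$ and in $Q[r_J]$. These are its two sides in $M[r_J]$. \qed

\vskip 0.5 true cm

{\bf \S 5. A slope creating a surface of genus $g$ is within distance $O(g)$ of $c$.}

In this section $M$ is any simple manifold. We use one geometric fact, the length estimate of Hass, Wang and Zhou [HWZ]. If $G\subset M$ is a connected incompressible and $\partial$-incompressible surface with non-empty boundary in $S$, and $G$ is not a disk, then
$$\ell(\partial G)\le -C\chi(G).\eqno(5.1)$$
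It comes from comparing the area of a least area representative of $G$ with the area of its intersection with a collar of the geodesic boundary.

Write $M[r]=M\cup_S W$, where $W$ is the compression body formed by a collar of $S$ and the 2-handle. Since $W$ has a single 2-handle, the boundary of each essential disk in $W$ can be isotoped off $r$.

\vskip 0.3 true cm

{\bf Proof of Proposition 3.2.} If $M[r]$ is irreducible, let $F$ be a surface of genus $g$ created by $r$. Isotope it to meet $W$ in the least possible number of disks parallel to the core of the 2-handle. If $M[r]$ is reducible, we replace $g$ by $0$ and let $F$ be an essential sphere that meets $W$ in the least possible number of such disks. In both cases $F\cap M$ is incompressible in $M$ and has no disk components.

No isotopy makes $F$ disjoint from $S$. Indeed $F$ cannot be isotoped into $M$, and $W$ contains no closed surface that is essential in $M[r]$.

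We now isotope $F$ by the following moves for as long as possible.

(i) If $F\cap M$ contains a $\partial$-parallel annulus, push an innermost one into $W$.

(ii) If it contains none but is $\partial$-compressible, push a band of $F$ into $W$ along a $\partial$-compressing disk.

A $\partial$-compressible incompressible annulus in $M$ is $\partial$-parallel, so move (ii) is never applied to an annulus and creates no disks. After each move, $F\cap M$ is therefore incompressible with no disk components, and $F\cap S$ is a non-empty union of essential curves. Move (i) deletes two of these curves and preserves $\chi(F\cap M)$. Move (ii) raises $\chi(F\cap M)$ by one, and the new curves can be made disjoint from the old ones. So the process ends, with $F\cap M$ incompressible and $\partial$-incompressible.

At any stage, if $F\cap W$ has $k$ disk components, then
$$-\chi(F\cap M)\le2g-2+k.\eqno(5.2)$$
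At the final stage $F\cap S$ has at least $\max(1,k)$ components. By (5.1) and (5.2), one of them, say $y$, has length at most $C(g+1)$. Hence
$$\dist(c,y)\le i(c,y)+1\le C(g+1).$$

It remains to compare $y$ with $r$. Consider the last stage at which $F\cap W$ has a disk component, and let $x$ be the boundary of such a disk. Then $\dist(r,x)\le1$. If this is the final stage, then $\dist(x,y)\le1$. Otherwise $x$ is disjoint from the curves of the next stage, at which $k=0$. By (5.2), at most $2g-2$ moves of type (ii) follow that next stage. The moves of type (i) only delete curves, so $\dist(x,y)\le2g-1$. In either case $\dist(r,y)\le2g+2$. \qed

\vskip 0.5 true cm

{\bf \S 6. Counting the curves in a ball of the curve graph.}

This section concerns only the surface $S$, and constants may also depend on $\epsilon$. Let $\mathcal Q$ be the moduli space of unit area quadratic differentials on $S$ with simple zeros. It carries the Masur--Veech measure, which is invariant under $SL_2(\mathbb R)$. Put
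$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},$$
and let $R_\alpha$ be the rotation by $\alpha$. We quote two results. The first is [A, Lemma 2.10], which is based on [EMa]. The second is the definite progress theorem of Dowdall, Duchin and Masur [DDM, \S 3].

\vskip 0.3 true cm

{\bf Averaging Inequality.} {\it For every $\beta\in(0,1)$ there are a constant $C_\beta$ and a continuous, proper, rotation invariant function $V:\mathcal Q\to[1,\infty)$ with the following properties. Elements of a compact subset of $SL_2(\mathbb R)$ change $V$ by a bounded factor. For each large $\tau$ there is $B_\tau$ such that, for all $q\in\mathcal Q$,}
$$\frac1{2\pi}\int_0^{2\pi}V(g_\tau R_\alpha q)\,d\alpha\le C_\beta\,e^{-(1-\beta)\tau}V(q)+B_\tau .$$

{\bf Progress Theorem.} {\it Given a compact subset of the moduli space of $S$ and $\theta>0$, there is $\kappa_0>0$ with the following property. Suppose a Teichm\"uller geodesic segment of large length $m$ spends time at least $\theta m$ over the compact set. Then the shortest curves at its two ends are at distance at least $\kappa_0m$ in the curve graph.}

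\vskip 0.3 true cm

{\bf Lemma 6.1.} {\it Let $\mathcal K\subset\mathcal Q$ be compact and let $\epsilon\in(0,1)$. There are a compact set $\mathcal C\subset\mathcal Q$ and $\theta>0$ such that, for large $m$, the set of $q\in\mathcal K$ whose orbit segment $\{g_tq:0\le t\le m\}$ spends time less than $\theta m$ in $\mathcal C$ has measure at most $Ce^{-(1-\epsilon)m}$.}

{\bf Proof.} Take $\beta=\epsilon/3$. For $|s|\le1$ we can write $u_s=l_sR_{\alpha(s)}$, with $l_s$ lower triangular and bounded and $|\alpha(s)|=\arctan|s|$. The matrices $g_\tau l_sg_{-\tau}$ are bounded uniformly in $\tau\ge0$. So the average of $V(g_\tau u_sq)$ over $s\in[-1,1]$ is at most a constant, independent of $\tau$, times the average in the Averaging Inequality.

Fix $\tau\ge1$ large, put $a=e^{-(1-2\beta)\tau}$, and then fix $l\ge1$ large. We obtain
$$\frac12\int_{-1}^1V(g_\tau u_sq)\,ds\le\begin{cases}aV(q)&\text{if }V(q)>l,\\ lV(q)&\text{if }V(q)\le l.\end{cases}\eqno(6.1)$$

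Let $n=\lfloor m/\tau\rfloor$, and let $s_1,\dots,s_n$ be independent and uniform in $[-1,1]$. Put $q_0=q$ and $q_k=g_\tau u_{s_k}q_{k-1}$. Let $w$ be the number of indices $0\le k<n$ with $V(q_k)\le l$. Applying (6.1) $n$ times shows that the expectation of $V(q_n)\,a^{-(n-w)}\,l^{-w}$ is at most $V(q)$. Choose $\theta>0$ with $(l/a)^{2\theta}\le e^{\beta\tau}$. Since $V\ge1$, Markov's inequality gives
$${\rm Prob}(w\le2\theta n)\le V(q)\,a^n(l/a)^{2\theta n}\le CV(q)\,e^{-(1-\epsilon)m}.\eqno(6.2)$$

Put $\sigma_k=\sum_{j\le k}s_je^{-2(j-1)\tau}$ and $\sigma=\sigma_n$. Then $q_k=g_{k\tau}u_{\sigma_k}q$, and so $g_{k\tau}u_\sigma q=u_sq_k$ for some $s$ with $|s|\le2$. Also $|\sigma|\le 2$. Let
$$\mathcal C=\{g_tu_sq':\ 0\le t\le\tau,\ |s|\le2,\ V(q')\le l\}.$$
If $w>2\theta n$, the orbit segment of $u_\sigma q$ spends time at least $w\tau\ge\theta m$ in $\mathcal C$.

Let $\mathcal B\subset\mathcal K$ be the set in the statement, and let $\mathcal K^+$ be the compact set $\bigcup_{|s|\le2}u_s\mathcal K$. Each $u_\sigma$ preserves the measure. So the measure of $\mathcal B$ equals
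$$\int_{\mathcal K^+}{\rm Prob}(u_\sigma q\in\mathcal B)\,dq .$$
Since $V$ is bounded on $\mathcal K^+$, the lemma follows from (6.2). \qed

\vskip 0.3 true cm

We next pass from this measure estimate to a count of mapping classes. Let $\ML$ be the space of measured laminations on $S$. The functions $\ell$ and $i$ extend continuously to it. The Thurston measure $\mu$ on $\ML$ is invariant under mapping classes and homogeneous of degree $6h-6=p+1$.

A pair $(\nu,\eta)$ {\it fills} if $i(\nu,x)+i(\eta,x)>0$ for every non-zero $x\in\ML$. Filling pairs form an open set. By [GM], they parametrize the non-zero marked quadratic differentials $q(\nu,\eta)$ homeomorphically and equivariantly. In these coordinates
$$g_t\,q(\nu,\eta)=q(e^{-t}\nu,e^t\eta),$$
and $\mu\times\mu$ is a constant multiple of the cone over the Masur--Veech measure.

\vskip 0.3 true cm

{\bf Lemma 6.2.} {\it There are compact sets $E$ and $E'$ of filling pairs, such that $q(\nu,\eta)$ has simple zeros for $(\nu,\eta)\in E$, with the following property. Let $m\ge0$ be an integer and let $e^m\le\|\gamma\|<e^{m+1}$. Then there is a set $E_\gamma\subset E$ of measure at least $e^{-(p+1)m}/C$ such that}
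$$(e^{-m}\nu,\,e^m\eta)\in\gamma E'\quad\text{\it for all }(\nu,\eta)\in E_\gamma .$$

{\bf Proof.} Fix two minimal measured laminations $\nu_1,\nu_2$ with different supports, whose complementary regions are ideal triangles. They fill. So there are $a_1,C_1>0$ such that for all $x,y\in\ML$,
$$\max_j i(\nu_j,x)\ge2a_1\ell(x),\qquad i(x,y)\le C_1\ell(x)\ell(y).$$
Since $i(\nu_j,\gamma^{-1}x)=i(\gamma\nu_j,x)$, it follows that $\|\gamma^{-1}\|\le C\|\gamma\|$.

The set $\{\ell=1\}\subset\ML$ is compact, and filling is an open condition. So we can assign to each $\xi$ with $\ell(\xi)=1$ a set $\Lambda(\xi)\subset\{\ell\le1\}$ of positive measure, chosen measurably from a finite list, such that all the pairs $(\xi,\lambda)$ with $\lambda\in\Lambda(\xi)$ lie in one compact set of filling pairs. In particular $i(\xi,\lambda)\ge a_2$ for these pairs, with $a_2>0$.

Put $a_3=a_1a_2/(2C_1)$ and
$$H_j=\{\eta:\ \ell(\eta)\le e,\ \ i(\nu_j,\eta)\ge a_3\}.$$
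For $\eta\in H_j$ the pair $(\nu_j,\eta)$ fills. Its differential has simple zeros, by the choice of $\nu_j$. Both conditions are open and $H_j$ is compact. So they hold on $U_j\times H_j$ for a small compact neighborhood $U_j$ of $\nu_j$. Shrink $U_j$ so that
$$|i(\nu,x)-i(\nu_j,x)|\le\min(a_1,a_3/e)\,\ell(x)\qquad(\nu\in U_j,\ x\in\ML).$$
Let $E=(U_1\times H_1)\cup(U_2\times H_2)$.

Given $\gamma$, choose $x\in\ML$ with $\ell(x)=1$ and $\ell(\gamma x)=\|\gamma\|$. Choose $j$ with $i(\nu_j,\gamma x)\ge2a_1\|\gamma\|$. For $\nu\in U_j$ put $R=\ell(\gamma^{-1}\nu)$ and $\xi=\gamma^{-1}\nu/R$. Then
$$a_1e^m/C_1\ \le\ i(\gamma^{-1}\nu,x)/C_1\ \le\ R\ \le\ Ce^m .$$
Let $E_\gamma$ consist of the pairs $(\nu,\eta)$ with $\nu\in U_j$ and $\eta=e^{-m}\gamma\lambda$ for some $\lambda\in\Lambda(\xi)$. Its measure is at least $e^{-(p+1)m}/C$.

For such a pair, $\ell(\eta)\le e$ and $i(\nu,\eta)=e^{-m}R\,i(\xi,\lambda)\ge2a_3$. Hence $\eta\in H_j$, and $E_\gamma\subset E$. Finally,
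$$(e^{-m}\nu,e^m\eta)=\gamma\,(e^{-m}R\,\xi,\ \lambda).$$
Since $e^{-m}R$ is bounded above and away from zero, the pair in parentheses on the right lies in a fixed compact set $E'$ of filling pairs. \qed

\vskip 0.3 true cm

{\bf Proof of Proposition 3.3.} We may assume $\epsilon<1$. Normalize the differentials $q(\nu,\eta)$ with $(\nu,\eta)\in E$ to have unit area, and let $\mathcal K$ be their image in $\mathcal Q$. Apply Lemma 6.1 to $\mathcal K$ and $\epsilon/2$. Apply the Progress Theorem to the resulting $\theta$ and the image of $\mathcal C$ in moduli space. This gives $\kappa_0$, and we put $\kappa=\kappa_0/4$.

By Lemma 2.1, each curve $r$ to be counted is $\gamma(r_0)$, where $r_0$ lies in a fixed finite set and
$$\|\gamma\|\le CL,\qquad\dist(c,\gamma c)\le\kappa\log L+C.\eqno(6.3)$$
So it suffices to count the mapping classes satisfying (6.3). Let $\Gamma_m$ be the set of those with $e^m\le\|\gamma\|<e^{m+1}$. It is empty unless $m\le\log L+C$.

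The mapping class group acts properly discontinuously on marked quadratic differentials. So by Lemma 6.2, each point of $E$ lies in $E_\gamma$ for at most $C$ elements $\gamma\in\Gamma_m$. Therefore
$$|\Gamma_m|\le Ce^{(p+1)m}\,(\mu\times\mu)\Big(\bigcup_{\gamma\in\Gamma_m}E_\gamma\Big).\eqno(6.4)$$
If $m\le\frac12\log L$, this gives $|\Gamma_m|\le CL^{(p+1)/2}\le CL^p$.

Suppose $m>\frac12\log L$, and let $(\nu,\eta)\in E_\gamma$ with $\gamma\in\Gamma_m$. The Teichm\"uller segment $\{g_tq(\nu,\eta):0\le t\le m\}$ starts in a fixed compact set and ends in the $\gamma$-translate of another. So the shortest curves at its ends are within bounded distance of $c$ and $\gamma c$. By (6.3), their distance is at most $2\kappa m+C$. For large $L$ this is less than $\kappa_0m$. By the Progress Theorem, the segment spends time less than $\theta m$ in $\mathcal C$.

Since $E$ is compact, the push-forward of $\mu\times\mu$ from $E$ to $\mathcal K$ is at most a constant times the Masur--Veech measure. By Lemma 6.1, the union in (6.4) therefore has measure at most $Ce^{-(1-\epsilon/2)m}$. Thus
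$$|\Gamma_m|\le Ce^{(p+\epsilon/2)m}.$$
Summing over $m\le\log L+C$ gives at most $CL^{p+\epsilon/2}$ mapping classes, and so at most $L^{p+\epsilon}$ curves for large $L$. \qed

\vskip 0.3 true cm

All three propositions of \S 3 are now established, and with them Theorems 1 and 2.

\vskip 0.5 true cm

{\bf References.}

\vskip 0.3 true cm

[A] J. Athreya, Quantitative recurrence and large deviations for Teichm\"uller geodesic flow, Geom. Dedicata 119 (2006), 121--140.

[DDM] S. Dowdall, M. Duchin and H. Masur, Statistical hyperbolicity in Teichm\"uller space, Geom. Funct. Anal. 24 (2014), 748--795.

[EMa] A. Eskin and H. Masur, Asymptotic formulas on flat surfaces, Ergodic Theory Dynam. Systems 21 (2001), 443--478.

[EMi] A. Eskin and M. Mirzakhani, Counting closed geodesics in moduli space, J. Mod. Dyn. 5 (2011), 71--105.

[GM] F. Gardiner and H. Masur, Extremal length geometry of Teichm\"uller space, Complex Variables Theory Appl. 16 (1991), 209--237.

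[H] A. Hatcher, On the boundary curves of incompressible surfaces, Pacific J. Math. 99 (1982), 373--377.

[Ha] K. Hartshorn, Heegaard splittings of Haken manifolds have bounded distance, Pacific J. Math. 204 (2002), 61--75.

[HWZ] J. Hass, S. Wang and Q. Zhou, On finiteness of the number of boundary slopes of immersed surfaces in 3-manifolds, Proc. Amer. Math. Soc. 130 (2002), 1851--1857.

[J] W. Jaco, Adding a 2-handle to a 3-manifold: an application to Property R, Proc. Amer. Math. Soc. 92 (1984), 288--292.

[L] M. Lackenby, Attaching handlebodies to 3-manifolds, Geom. Topol. 6 (2002), 889--904.

[Li] T. Li, Heegaard surfaces and the distance of amalgamation, Geom. Topol. 14 (2010), 1871--1919.

[Mi] M. Mirzakhani, Growth of the number of simple closed geodesics on hyperbolic surfaces, Ann. of Math. 168 (2008), 97--125.

[MM] H. Masur and Y. Minsky, Geometry of the complex of curves II: hierarchical structure, Geom. Funct. Anal. 10 (2000), 902--974.

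[MS] H. Masur and S. Schleimer, The geometry of the disk complex, J. Amer. Math. Soc. 26 (2013), 1--62.

[QW1] R. Qiu and S. Wang, Small knots and large handle additions, arXiv:math/0402120.

[QW2] R. Qiu and S. Wang, Simple, small knots in handlebodies, Topology Appl. 144 (2004), 211--227.

[QW3] R. Qiu and S. Wang, Handle additions producing essential surfaces, Pacific J. Math. 229 (2007), 233--255.

[SW] M. Scharlemann and Y.-Q. Wu, Hyperbolic manifolds and degenerating handle additions, J. Austral. Math. Soc. Ser. A 55 (1993), 72--89.

[T] W. Thurston, Three-dimensional manifolds, Kleinian groups and hyperbolic geometry, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{document}
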